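\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,enumitem,hyperref}
\usepackage[inner=3.2cm,outer=3.2cm,bottom=3cm]{geometry}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\boldsymbol{U}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\BV}{\mathrm{BV}([0,\infty))}
\DeclareMathOperator{\dom}{dom}
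\DeclareMathOperator{\supp}{supp}

\title{A direct existence proof for energy-variational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agosti, Lasarzik, and Rocca on the global
existence of \textit{energy-variational solutions} to evolution equations in reflexive
Banach spaces. The equation is neither discretized nor regularized. A solution is defined
by a family of convex inequalities, and we show that every finite positive combination of
them is solved, up to an arbitrarily small error, by an explicit formula. Separation in
$\R^m$ and weak compactness then give a common solution. Several assumptions of the
original theorem turn out to be unnecessary.
\end{abstract}

\noindent
\begin{tabular}{ll}
\textbf{MSC2020:} & 35A01, 35A15, 35D99, 35Q35, 76A10.\\
\textbf{Keywords:} & Energy-variational solutions, existence, convex inequalities,
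viscoelastic fluids.
\end{tabular}

\section{Introduction}

In many models of viscoelastic fluids without stress diffusion, the bounds supplied by the
energy balance are too weak to identify limits of the nonlinear terms.
\textit{Energy-variational solutions} account for the possible defect by one additional
scalar unknown. Agosti, Lasarzik, and Rocca~\cite{ALR} formulated this concept for an
abstract equation $\pt\U+A(t,\U)=0$ with a convex energy $\E$ and a dissipation $\Psi$.
One asks for a state $\U$ and a function $E\geq\E(\U)$ such that
\begin{equation}\label{envar}
\bigl[E-\langle\U,\Phi\rangle\bigr]\Big|_s^t
+\int_s^t\langle\U,\pt\Phi\rangle+\Psi(\tau,\U)-\langle A(\tau,\U),\Phi\rangle
+\K(\Phi)\bigl[\E(\U)-E\bigr]\de\tau\leq0
\end{equation}
for all test functions $\Phi$. The weight $\K$ is taken so large that the integrand is
convex in $(\U,E)$. The main theorem of that paper, \cite[Thm.~3.3]{ALR}, provides a global
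solution for every initial value of finite energy.

The proofs known to us in this generality discretize time. In~\cite{ALR}, which builds on
the work of Eiter and Lasarzik~\cite{EL} on conservation laws, each time step is a
saddle-point problem. It is solved by Fan's min-max theorem together with a competitor that
is rescaled to obey the discrete energy inequality. The iterates are then interpolated and
summed by parts, two discrete energies are shown to have the same limit in $\mathrm{BV}$,
and the step size is sent to zero. Eiter, Lasarzik, and \'Sliwi\'nski~\cite{ELS} recently
extended the theory to energies of linear growth and to more general weights. They too
solve a saddle-point problem in each time step and then pass to the limit. For
incompressible fluids, a Galerkin approximation was used in~\cite{Las}.

We work on the whole time axis at once, starting from the following observation. Given one
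test function $\Phi$, put
\begin{equation}\label{ansatz}
\U(t)=D\E^*(\Phi(t))\,,\qquad E(t)=\E(\U(t))\qquad\text{for }t>0\,,
\end{equation}
where $\E^*$ is the convex conjugate of $\E$. Then $E-\langle\U,\Phi\rangle=-\E^*(\Phi)$
and $\langle\U,\pt\Phi\rangle=\pt\E^*(\Phi)$. The terms with $\Psi$ and $A$ cancel by the
structural assumption that links them, and the term with $\K$ vanishes. So~\eqref{envar}
is an equality for $s>0$, and for $s=0$ it is the Fenchel--Young inequality at the initial
value. A weighted sum of several inequalities is treated in the same way, with $\Phi$
replaced by the weighted mean of the test functions. By convexity, this is enough to solve
all the inequalities simultaneously. There are no iterates or interpolants, no rescaled
competitor, and no limit of discrete solutions.

Several ingredients have a history. The competitor $D\E^*(\Phi)$ occurs, for a single time
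step, in Step~3 of the proof in~\cite{ALR}. The passage from positive combinations to a
system of convex inequalities is classical~\cite{Fan,FGH}, and evaluating such a
combination at a mean of the test elements goes back to the theory of monotone
operators~\cite{Minty,DF}. Convex duality in space-time was applied to conservation laws by
Brenier~\cite{Bre} and, with weights in time, to fluid models by Vorotnikov~\cite{Vor}.
Existence proofs by duality without time discretization were given for gradient flows by
Ghoussoub and Tzou~\cite{GT} and for doubly nonlinear equations by Pinzi, Riva, and
Savar\'e~\cite{PRS}. Our contribution is the use of~\eqref{ansatz} along entire
trajectories, together with a compactness argument that needs no \textit{a priori} bound on
these trajectories uniform in the test function.

Section~\ref{sec:pre} contains two elementary lemmas, and Section~\ref{sec:main} the theorem
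and its proof. Section~\ref{sec:models} and the Appendix concern only the meaning of the
hypothesis for time-dependent data and are not used in the proof.

\section{Preliminaries}\label{sec:pre}

\paragraph*{Notation}
Duality pairings are written $\langle\cdot,\cdot\rangle$, and $\dom F$ is the set on which
$F$ is finite. The space $\BV$ consists of the bounded functions of finite total variation
on $[0,\infty)$. Measurability of vector-valued functions means strong measurability.

We use the following textbook facts. Bounded closed convex sets in a reflexive space are
weakly compact, and convex lower semi-continuous functions on them are weakly lower
semi-continuous. If $\mathbb B$ is a reflexive Banach space and $\nu$ is a finite measure,
then $L^2(\nu;\mathbb B)$ is reflexive. A weakly continuous function on an interval is
measurable, and almost every point is a Lebesgue point of a locally Bochner integrable
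function. For the last three facts, see~\cite[Ch.~II and~IV]{DU}.

Let $\V$ be a reflexive Banach space. Let $\E:\V\to[0,\infty]$ be proper, strictly convex,
lower semi-continuous, and superlinear, \textit{i.e.}, $\E(\U)/\|\U\|_{\V}\to\infty$ as
$\|\U\|_{\V}\to\infty$. For every $\xi\in\V^*$, the supremum in
\[
\E^*(\xi)=\sup_{\U\in\V}\bigl[\langle\U,\xi\rangle-\E(\U)\bigr]
\]
is attained at exactly one point. This point is the only element of $\partial\E^*(\xi)$ and
is denoted by $D\E^*(\xi)$. Note that $\E^*(0)\leq0$.

\begin{lemma}\label{lem:conj}
For every $r>0$, the number $R(r):=\sup\{\E(D\E^*(\xi))\mid\|\xi\|_{\V^*}\leq r\}$ is
finite. If $\Xi\in\C^1([0,\infty);\V^*)$, then $\U:=D\E^*(\Xi)$ is weakly continuous and
$\E^*(\Xi)$ is continuously differentiable, with
\begin{equation}\label{chain}
\E^*(\Xi)=\langle\U,\Xi\rangle-\E(\U)\,,\qquad \pt\E^*(\Xi)=\langle\U,\pt\Xi\rangle\,.
\end{equation}
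\end{lemma}

\begin{proof}
Write $\U_\xi=D\E^*(\xi)$. By definition,
\begin{equation}\label{opt}
\E(\U_\xi)\leq\E(\W)+\langle\U_\xi-\W,\xi\rangle\qquad\text{for all }\W\in\V\,.
\end{equation}
Fix $\W\in\dom\E$. By superlinearity, \eqref{opt} bounds first $\|\U_\xi\|_{\V}$ and then
$\E(\U_\xi)$, uniformly for $\|\xi\|_{\V^*}\leq r$. If $\xi_n\to\xi$, then the weak limit of
any subsequence of $\U_{\xi_n}$ satisfies~\eqref{opt} and therefore equals $\U_\xi$. Hence
$\U_{\xi_n}\rightharpoonup\U_\xi$. The first identity in~\eqref{chain} is the definition of
$D\E^*$. For the second, take $\xi=\Xi(t)$ and $\eta=\Xi(t+h)$ in
\[
\langle\U_\xi,\eta-\xi\rangle\leq\E^*(\eta)-\E^*(\xi)\leq\langle\U_\eta,\eta-\xi\rangle\,,
\]
divide by $h$, and let $h\to0$.
\end{proof}

The second lemma is a version of the classical criterion in~\cite{Fan,FGH}. We include the
proof because our functions may take the value $+\infty$.

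\begin{lemma}\label{lem:sep}
Let $X$ be a nonempty bounded closed convex subset of a reflexive Banach space, and let
$\mathcal L$ be a family of convex lower semi-continuous functions $X\to(-\infty,\infty]$.
Assume that
\[
\inf_X\,\sum_{i=1}^m\lambda_iL_i\leq0
\]
for all $m\geq1$, all $L_1,\dots,L_m\in\mathcal L$, and all $\lambda_1,\dots,\lambda_m>0$.
Then there is an $x\in X$ with $L(x)\leq0$ for all $L\in\mathcal L$.
\end{lemma}

\begin{proof}
The sets $\{L\leq0\}$ are weakly compact, so it suffices to treat finitely many functions
$L_1,\dots,L_m$. By weak compactness of $X$, they have a common lower bound $-c\leq 0$, and
the convex set
\[
Z:=\{z\in\R^m\mid\text{there is an }x\in X\text{ with }L_i(x)\leq z_i\text{ for all }i\}
\]
is closed. It is nonempty by the assumption. Let $y$ be its point of least Euclidean norm,
so that $y\cdot z\geq|y|^2$ for all $z\in Z$. Increasing a coordinate does not lead out of
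$Z$, whence $y_i\geq0$. For every $\varepsilon>0$ we obtain
\[
\sum_{i=1}^m(y_i+\varepsilon)L_i\geq|y|^2-\varepsilon mc\qquad\text{on }X\,,
\]
which is trivial at points where some $L_i$ is infinite. The assumption gives
$|y|^2\leq\varepsilon mc$. Thus $0=y\in Z$.
\end{proof}

\section{General existence result}\label{sec:main}

We consider the initial-value problem
\begin{equation}\label{eq:gen}
\pt\U(t)+A(t,\U(t))=0\quad\text{in }\Y^*\,,\qquad\U(0)=\U_0\in\V\,.
\end{equation}

\begin{hypothesis}\label{hypo}\leavevmode
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1}
The space $\V$ and the energy $\E$ are as in Section~\ref{sec:pre}. The Banach space $\Y$
is continuously and densely embedded in $\V^*$.
\item\label{H2}
There is a nonnegative $C_\Psi\in L^1(0,\infty)$ such that
$\Psi(t,\cdot):\V\to[-C_\Psi(t),\infty]$. We have $\dom\Psi(t,\cdot)\subset\dom\E$ and
$A(t,\cdot):\dom\Psi(t,\cdot)\to\Y^*$. For a.e.~$t$ and all $\Phi\in\Y$, the point
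$D\E^*(\Phi)$ lies in $\dom\Psi(t,\cdot)$ and
\begin{equation}\label{Adiss}
\langle A(t,D\E^*(\Phi)),\Phi\rangle=\Psi(t,D\E^*(\Phi))\,.
\end{equation}
\item\label{H3}
There is a continuous $\K:\Y\to[0,\infty)$ such that, for a.e.~$t$ and all $\Phi\in\Y$,
\[
\U\mapsto G(t,\U,\Phi):=\Psi(t,\U)-\langle A(t,\U),\Phi\rangle+\K(\Phi)\E(\U)\,,
\]
extended by $+\infty$ outside $\dom\Psi(t,\cdot)$, is convex and lower semi-continuous.
\item\label{H4}
The integral in~\eqref{envar} is defined, with values in $(-\infty,\infty]$. That is, if
$\U$ is measurable with $\E(\U)\in L^\infty(0,\infty)$ and $\Phi\in\C^1([0,\infty);\Y)$,
then $t\mapsto G(t,\U(t),\Phi(t))$ is measurable and its negative part is locally
integrable on $[0,\infty)$.
\end{enumerate}
\end{hypothesis}

\begin{remark}[Comparison with the original hypothesis]\label{rem:hypo}
Conditions \ref{H1}--\ref{H3} are part of \cite[Hypothesis~3.1]{ALR}, read as in the proof
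given there. In particular, the null sets do not depend on $\Phi$, and lower
semi-continuity refers to the extension by $+\infty$, which is what makes the sets
$\mathbb D^n$ in that proof weakly compact.

Condition~\ref{H4} spells out the assumption on the time dependence. The hypothesis
in~\cite{ALR} only says that $\Psi$ and $A$ are measurable in $t$. Step~6 of the proof
there, however, applies Fatou's lemma to the integrand $G$, using its measurability and a
lower bound on bounded sets, and these give~\ref{H4}. A lower bound is assumed explicitly
in~\cite[(A5)]{ELS}. Condition~\ref{H4} is automatic for autonomous equations and for the
forcing terms considered in~\cite{ALR} (Section~\ref{sec:models}). If time integrability is
dropped altogether, the theorem is false (Appendix).

We do not need the remaining assumptions of~\cite{ALR}: the convexity of $\K$, the
continuity of $\Psi\circ D\E^*$, the vanishing of $\E$ and $\Psi$ at the minimizer of $\E$,
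and the inclusion $\Y\subset\V$.
\end{remark}

\begin{definition}[{\cite[Def.~3.2]{ALR}}]\label{def:envar}
An \textit{energy-variational solution} to~\eqref{eq:gen} is a pair
$(\U,E)\in L^\infty((0,\infty);\V)\times\BV$ with the following two properties. First,
$\E(\U)\leq E$ almost everywhere. Second, for every $\Phi\in\C^1([0,\infty);\Y)$,
inequality~\eqref{envar} holds for a.e.~$0<s<t$, and also for $s=0$ and a.e.~$t$ with
$\U(0)=\U_0$.
\end{definition}

\begin{theorem}\label{thm:envar}
Assume Hypothesis~\ref{hypo} and let $\U_0\in\dom\E$. Then~\eqref{eq:gen} has an
\textit{energy-variational solution} with $E(0+)=E(0)=\E(\U_0)$. Moreover, the function
$t\mapsto E(t)-\int_0^tC_\Psi\de\tau$ is nonincreasing, and the exceptional set of times
in~\eqref{envar} does not depend on $\Phi$.
\end{theorem}

\begin{proof}
Set $E_0:=\E(\U_0)$ and $M:=E_0+\int_0^\infty C_\Psi\de t$. For $R\geq0$, let
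\[
\X_R:=\bigl\{(\U,E):(0,\infty)\to\V\times\R\text{ measurable}\;\big|\;
\E(\U)\leq E\leq R\text{ a.e.}\bigr\}\,,\qquad\X:=\bigcup_{R\geq0}\X_R\,.
\]
By~\ref{H1}, each $\X_R$ is bounded in $L^\infty((0,\infty);\V\times\R)$, and it is a bounded
closed convex subset of the reflexive space
$\mathbb H:=L^2((0,\infty),e^{-t}\de t;\V\times\R)$.

\medskip
\textit{Step 1: the system of inequalities.}
We consider pairs $(\Phi,g)$ of two types:
\begin{enumerate}[label=(\alph*)]
\item $\Phi\in\C^1([0,\infty);\Y)$ and $g(t,\U,E):=G(t,\U,\Phi(t))-\K(\Phi(t))E$;
\item $\Phi:=0$ and $g(t,\U,E):=-C_\Psi(t)$.
\end{enumerate}
For both types and a.e.~$t$, the function $g(t,\cdot,\cdot)$ is convex and lower
semi-continuous, and
\begin{equation}\label{graph}
g(t,\U,\E(\U))\leq\Psi(t,\U)-\langle A(t,\U),\Phi(t)\rangle
\qquad\text{for all }\U\in\dom\Psi(t,\cdot)\,.
\end{equation}
To such a pair and a weight $0\leq\phi\in\C^1_c([0,\infty))$ we associate the functional
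\begin{equation}\label{L}
L(\U,E):=\int_0^\infty\langle\U,\pt(\phi\Phi)\rangle-\phi'E+\phi\,g(t,\U,E)\de t
+\phi(0)\bigl[\langle\U_0,\Phi(0)\rangle-E_0\bigr]\,,
\end{equation}
where $0\cdot\infty=0$. By~\ref{H4}, it maps $\X$ into $(-\infty,\infty]$.

Given $(\U,E)\in\X$, put $(\U,E)(0):=(\U_0,E_0)$. Let $\mathcal T$ consist of $0$ and of the
Lebesgue points of $(\U,E)$ at which $\E(\U)\leq E$. We claim that, if $(\Phi,g)$ is fixed
and $L(\U,E)\leq0$ for all weights $\phi$, then $g(\cdot,\U,E)$ is locally integrable and
\begin{equation}\label{pointwise}
\bigl[E-\langle\U,\Phi\rangle\bigr]\Big|_s^t
+\int_s^t\langle\U,\pt\Phi\rangle+g(\tau,\U,E)\de\tau\leq0
\qquad\text{for all }s<t\text{ in }\mathcal T\,.
\end{equation}
This is the usual argument (\textit{cf.}~\cite[Lem.~2.1]{ALR}). With
$w:=E-\langle\U,\Phi\rangle$, the assumption reads
\[
\int_0^\infty-\phi'w+\phi\bigl[\langle\U,\pt\Phi\rangle+g\bigr]\de\tau\leq\phi(0)w(0)\,.
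\]
Weights equal to $1$ on a given bounded interval show the local integrability. Now choose a
nonincreasing $\chi\in\C^1(\R)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.
Insert $\phi(\tau)=\chi(\frac{\tau-t}{\varepsilon})-\chi(\frac{\tau-s}{\varepsilon})$,
omitting the second term if $s=0$. Every positive time in $\mathcal T$ is a Lebesgue point
of $w$, so $\varepsilon\to0$ gives~\eqref{pointwise}.

For type~(a), inequality~\eqref{pointwise} is~\eqref{envar}. For type~(b), it says that
\begin{equation}\label{energy}
E(t)\leq E(s)+\int_s^tC_\Psi\de\tau\quad\text{for all }s<t\text{ in }\mathcal T\,,
\qquad\text{and hence}\quad(\U,E)\in\X_M\,.
\end{equation}
Our aim is therefore to find a pair in $\X$ at which all functionals~\eqref{L} are
nonpositive.

\medskip
\textit{Step 2: lower semi-continuity.}
Each $L$ is convex on $\X_R$. We show that it is also lower semi-continuous there for the
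norm of $\mathbb H$. Only the term with $g$ needs attention, since the others are affine
and continuous. Let $(\U_n,E_n)\to(\U,E)$ in $\X_R$. Passing to a subsequence, we may
assume convergence almost everywhere. The functions $\gamma_n:=g(\cdot,\U_n,E_n)$ then
satisfy $\liminf_n\gamma_n\geq g(\cdot,\U,E)$ a.e., and in particular
$\gamma:=\inf_n\gamma_n>-\infty$ a.e. Let $n(t)$ be the first index with
$\gamma_{n(t)}(t)\leq\gamma(t)+1$. The pair $t\mapsto(\U_{n(t)}(t),E_{n(t)}(t))$ belongs to
$\X_R$, so the negative part of $\gamma$ is locally integrable by~\ref{H4}. Fatou's lemma
applies to $\phi\gamma_n$ and proves the claim.

\medskip
\textit{Step 3: the explicit competitor.}
For $r>0$, let $\mathcal L_r$ be the family of those functionals~\eqref{L} for which
$\|\Phi\|_{\V^*}\leq r$ on $\supp\phi$. With $R(r)$ from Lemma~\ref{lem:conj}, we prove that
\begin{equation}\label{key}
\inf_{\X_{R(r)}}\,\sum_{i=1}^mL_i\leq0\qquad\text{for all }L_1,\dots,L_m\in\mathcal L_r\,.
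\end{equation}
Let $L_i$ belong to $(\Phi_i,g_i)$ and $\phi_i$. For $\delta>0$, define
\[
\rho:=\delta+\sum_i\phi_i\,,\qquad\Xi:=\frac1\rho\sum_i\phi_i\Phi_i\,,\qquad
\U:=D\E^*(\Xi)\,,\qquad E:=\E(\U)\,.
\]
Then $\Xi\in\C^1([0,\infty);\Y)$ and $\|\Xi\|_{\V^*}\leq r$, so $(\U,E)\in\X_{R(r)}$ by
Lemma~\ref{lem:conj}. We add up the three kinds of terms in~\eqref{L} separately.
By~\eqref{chain},
\[
\sum_i\bigl[\langle\U,\pt(\phi_i\Phi_i)\rangle-\phi_i'E\bigr]
=\rho\langle\U,\pt\Xi\rangle+\rho'\bigl[\langle\U,\Xi\rangle-\E(\U)\bigr]
=\pt\bigl[\rho\,\E^*(\Xi)\bigr]\,.
\]
By~\eqref{graph} and~\ref{H2}, for a.e.~$t$,
\[
\sum_i\phi_i\,g_i(t,\U,E)\leq(\rho-\delta)\Psi(t,\U)-\rho\langle A(t,\U),\Xi\rangle
=-\delta\Psi(t,\U)\leq\delta C_\Psi(t)\,.
\]
By the definition of $\E^*$,
\[
\sum_i\phi_i(0)\bigl[\langle\U_0,\Phi_i(0)\rangle-E_0\bigr]
=\rho(0)\bigl[\langle\U_0,\Xi(0)\rangle-E_0\bigr]+\delta E_0
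\leq\rho(0)\E^*(\Xi(0))+\delta E_0\,.
\]
For large $t$ we have $\rho=\delta$ and $\Xi=0$. The first expression thus integrates to
$\delta\E^*(0)-\rho(0)\E^*(\Xi(0))$, and altogether
\[
\sum_iL_i(\U,E)\leq\delta\E^*(0)+\delta\int_0^\infty C_\Psi\de t+\delta E_0\leq\delta M\,.
\]
Since $\delta>0$ was arbitrary, \eqref{key} follows.

\medskip
\textit{Step 4: a common solution.}
Define
\[
S_r:=\{(\U,E)\in\X\mid L(\U,E)\leq0\text{ for all }L\in\mathcal L_r\}\,.
\]
A positive multiple of an element of $\mathcal L_r$ is again in $\mathcal L_r$, because
the factor can be absorbed in $\phi$. By Step~2 and~\eqref{key}, Lemma~\ref{lem:sep}
applies on $\X_{R(r)}$ and shows that $S_r\neq\emptyset$. Although $R(r)$ may grow with $r$,
the family $\mathcal L_r$ contains all functionals of type~(b), so~\eqref{energy} gives
$S_r\subset\X_M$ for every $r$. By Step~2, the sets $S_r$ are closed convex subsets of
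$\X_M$ and hence weakly compact. They decrease as $r$ increases, so there is a pair
$(\U,E)\in\bigcap_{r>0}S_r$.

Every functional~\eqref{L} lies in some $\mathcal L_r$. By Step~1, this pair
satisfies~\eqref{envar} for all $\Phi$ and all $s<t$ in $\mathcal T$, as well
as~\eqref{energy}. After redefining $E$ on the null set $[0,\infty)\setminus\mathcal T$, the
bounded function $E(t)-\int_0^tC_\Psi\de\tau$ is nonincreasing on $[0,\infty)$. Therefore
$E\in\BV$ and $E(0+)\leq E_0$.

\medskip
\textit{Step 5: the initial value.}
We conclude with the scaling argument of~\cite{ALR}. For a constant $\Phi\in\Y$,
inequality~\eqref{pointwise} with $s=0$ and $E\geq0$ yield
\[
\limsup_{\mathcal T\ni t\searrow0}\,\langle\U_0-\U(t),\Phi\rangle\leq E_0\,.
\]
As $\Phi$ may be multiplied by any real number, $\langle\U(t)-\U_0,\Phi\rangle\to0$. Since
$\U$ is bounded on $\mathcal T$ and $\Y$ is dense in $\V^*$, it follows that
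$\U(t)\rightharpoonup\U_0$ in $\V$ as $t\searrow0$ in $\mathcal T$. Consequently,
\[
E_0\leq\liminf_{\mathcal T\ni t\searrow0}\E(\U(t))\leq E(0+)\leq E_0\,.\qedhere
\]
\end{proof}

\section{Autonomous systems and viscoelastic fluid models}\label{sec:models}

We now justify the statement in Remark~\ref{rem:hypo} that~\ref{H4} is automatic for
autonomous equations and for the forcing terms in~\cite{ALR}.

\begin{proposition}\label{prop:auto}
If $\Psi$ and $A$ do not depend on time, then \ref{H1}--\ref{H3} imply~\ref{H4}.
\end{proposition}

\begin{proof}
For fixed $\Phi$, the function $G(\cdot,\Phi)$ is lower semi-continuous and hence Borel. For
fixed $\U$, the function $G(\U,\cdot)$ is continuous or identically $+\infty$.
Approximating a test function by step functions therefore shows measurability.

For $R\geq\E(D\E^*(0))$, put
\[
p_R(\Phi):=\sup\{\langle A(\U),\Phi\rangle-\Psi(\U)\mid\U\in\dom\Psi\,,\ \E(\U)\leq R\}\,.
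\]
This is finite, because $G(\cdot,\Phi)$ is bounded below on the weakly compact set
$\{\E\leq R\}$. A finite convex lower semi-continuous function on a Banach space is
continuous, so $p_R$ is continuous on $\Y$. If $\E(\U(t))\leq R$, then
$G(\U(t),\Phi(t))\geq-p_R(\Phi(t))$, and the right-hand side is locally bounded in $t$.
\end{proof}

In the two viscoelastic models of~\cite[Sec.~5 and~6]{ALR}, the state $\U=(\f v,\mathbb B)$
consists of a velocity and a tensor field, and $\Phi=(\f\varphi,\f\sigma)$.
Conditions \ref{H1}--\ref{H3} for these models are the subject of those sections. Time
enters only through a force $\f f\in L^2((0,\infty);(H^1_{0,\sigma})^*)$, where
$H^1_{0,\sigma}$ is the space of solenoidal $H^1_0$-fields, normed by
$\|\nabla\f v\|_{L^2}$:
\[
\Psi(t,\U)=\Psi_0(\U)-\langle\f f(t),\f v\rangle\,,\qquad
\langle A(t,\U),\Phi\rangle=\langle A_0(\U),\Phi\rangle-\langle\f f(t),\f\varphi\rangle\,.
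\]
Here $(\Psi_0,A_0)$ is the unforced system, and $\Psi_0(\U)\geq\mu\|\nabla\f v\|_{L^2}^2$
with the viscosity $\mu>0$. Let $p_R$ be defined for $(\Psi_0,A_0)$ as above. For
$\U\in\dom\Psi_0$ with $\E(\U)\leq R$, Young's inequality gives
\begin{align*}
G(t,\U,\Phi)&\geq\tfrac12\bigl[\Psi_0(\U)-\langle A_0(\U),2\Phi\rangle\bigr]
+\tfrac12\Psi_0(\U)-\langle\f f(t),\f v-\f\varphi\rangle\\
&\geq-\tfrac12p_R(2\Phi)-\tfrac1{2\mu}\|\f f(t)\|^2-\|\f f(t)\|\,\|\nabla\f\varphi\|_{L^2}\,,
\end{align*}
and this bound is locally integrable along every test function. Moreover, on the measurable
set of times where $\U(t)\in\dom\Psi_0$, the velocity is measurable with values in the
separable space $H^1_{0,\sigma}$ by Pettis' theorem. Hence the force term is measurable,
and~\ref{H4} holds.

\section{Conclusion and Outlook}

The proof separates the roles of the two structural assumptions. The
identity~\eqref{Adiss} is used only in Step~3, where it would suffice to have ``$\geq$''
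in place of ``$=$''. The weight $\K$ drops out of that step and serves only to make the
inequalities convex and closed. We may therefore include in Step~1 the pairs of type~(a)
for all weights $\K$ that satisfy~\ref{H3}, and obtain one solution that works for all of
them at once.

Unlike the schemes in~\cite{ALR,EL,ELS}, the argument is not constructive. It also does not
cover the extensions in~\cite{ELS}. For energies of linear growth, $D\E^*$ need not be
defined on all of $\V^*$, and for weights that ensure lower semi-continuity without
convexity, Lemma~\ref{lem:sep} does not apply. We leave open whether the method can be
adapted to those settings.

\appendix
\section*{Appendix}

We show that measurability in $t$ for each fixed state cannot replace~\ref{H4}. Let
\[
\V=\Y=\R\,,\qquad\E(U)=\tfrac12U^2\,,\qquad A(t,U)=\frac Ut\,,\qquad
\Psi(t,U)=\frac{U^2}t\,,\qquad\K=0\,,\qquad C_\Psi=0\,.
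\]
Conditions \ref{H1}--\ref{H3} hold, as do the further assumptions listed at the end of
Remark~\ref{rem:hypo}. Suppose that $(U,E)$ is an \textit{energy-variational solution} with
$U_0=1$. For all constants $\Phi\in\mathbb Z$ and a.e.~$t$, we then have
\[
E(t)-E(0)-\Phi\,\bigl(U(t)-1\bigr)+\int_0^t\frac{U^2-\Phi U}{\tau}\de\tau\leq0\,.
\]
The choice $\Phi=0$ shows that $U^2/\tau$ is integrable near $0$, and $\Phi=\pm1$ then shows
the same for $U/\tau$. Letting $\Phi\to\pm\infty$, we find
$U(t)=1-\int_0^tU/\tau\de\tau$ for a.e.~$t$. So $U(t)\to1$ as $t\searrow0$ outside a null
set, which contradicts the integrability of $U/\tau$.

\small
\begin{thebibliography}{99}

\bibitem{ALR}
A.~Agosti, R.~Lasarzik, and E.~Rocca.
Energy-variational solutions for viscoelastic fluid models.
arXiv:2310.13601, 2023. Statement numbers refer to the version of October 2023.

\bibitem{Bre}
Y.~Brenier.
Solution by convex minimization of the Cauchy problem for hyperbolic systems of
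conservation laws with convex entropy.
arXiv:1710.03754, 2017.

\bibitem{DF}
H.~Debrunner and P.~Flor.
Ein Erweiterungssatz f\"ur monotone Mengen.
\textit{Arch. Math.}, 15:445--447, 1964.

\bibitem{DU}
J.~Diestel and J.~J.~Uhl, Jr.
\textit{Vector Measures}.
American Mathematical Society, Providence, 1977.

\bibitem{EL}
T.~Eiter and R.~Lasarzik.
Existence of energy-variational solutions to hyperbolic conservation laws.
arXiv:2211.12307, 2022.

\bibitem{ELS}
T.~Eiter, R.~Lasarzik, and M.~\'Sliwi\'nski.
Existence and selection of solutions in the energy-variational framework with applications
in fluid dynamics.
arXiv:2601.20455, 2026.

\bibitem{Fan}
K.~Fan.
Existence theorems and extreme solutions for inequalities concerning convex functions or
linear transformations.
\textit{Math. Z.}, 68:205--216, 1957.

\bibitem{FGH}
K.~Fan, I.~Glicksberg, and A.~J.~Hoffman.
Systems of inequalities involving convex functions.
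\textit{Proc. Amer. Math. Soc.}, 8:617--622, 1957.

\bibitem{GT}
N.~Ghoussoub and L.~Tzou.
A variational principle for gradient flows.
\textit{Math. Ann.}, 330:519--549, 2004.

\bibitem{Las}
R.~Lasarzik.
On the existence of weak solutions in the context of multidimensional incompressible fluid
dynamics.
arXiv:2104.09901, 2021.

\bibitem{Minty}
G.~J.~Minty.
Monotone (nonlinear) operators in Hilbert space.
\textit{Duke Math. J.}, 29:341--346, 1962.

\bibitem{PRS}
A.~Pinzi, F.~Riva, and G.~Savar\'e.
A direct method for doubly nonlinear equations via convexification in spaces of measures
and duality.
arXiv:2602.09808, 2026.

\bibitem{Vor}
D.~Vorotnikov.
A unified duality framework for barotropic, quantum and Korteweg fluids.
arXiv:2602.18917, 2026.

\end{thebibliography}
\end{document}
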